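# Multicritical embedded trees and the distance profile of multicritical planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multicritical planar maps carry face weights of both signs and escape the probabilistic theory of scaling limits. We prove that their distance profile nevertheless has a universal limit. At a multicritical point of any real order α > 1, and for every m, the joint distribution of the distances from the root to m random vertices converges at the scale N^{1/(2α)}, where N is the number of vertices. The limits form a consistent and normalized family, given by a self-consistent inverse spectral problem. The proof rests on an exact solution for bipartite maps with arbitrary face weights and distance-dependent vertex weights. We also obtain the multicritical analogue of the Integrated SuperBrownian Excursion, and show that the limiting distance distribution is not positive for any integer order k ≥ 3.

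## 1. Introduction

### 1.1. Motivations

Planar maps with prescribed face degrees are in bijection with trees whose labels record the distances to an origin [1]. For non-negative face weights, this has led to a detailed picture of large maps. With generic weights, the labels are described by Aldous' Integrated SuperBrownian Excursion (ISE) [2], the distance profile converges at the scale N^{1/4} [3,4], and the map converges to the Brownian sphere [5]. Heavy-tailed weights give the stable carpets and gaskets, at the scale N^{1/(2α)} with 1 < α < 2 [6].

The multicritical points of order k ≥ 3 lie outside this picture. They describe two-dimensional gravity coupled to the (2,2k−1) minimal models, starting with the Yang–Lee edge [7], and belong to a family indexed by a real order α [8]. They require weights of both signs.

Bouttier, Di Francesco and Guitter computed the corresponding two-point function, i.e. the average profile [9] (see also [10]). In ref. [11] they built the limit of the unlabeled trees, the multicritical continuous random tree (MCRT). They left open its embedded version, which is the one relevant to maps, and predicted that the labels would diffuse with fractal dimension 2(k−1). Distance-dependent vertex weights were studied for quadrangulations in ref. [12], and boundary distances for one special family of signed weights in ref. [13]. To our knowledge, no limit theorem beyond the average profile was available at a multicritical point.

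Our purpose is to obtain all the correlations of the embedded MCRT, both on the line and on the half-line. The half-line case, which is that of maps, is the main result (Theorem 3). Two ingredients replace positivity. The first is an exact solution for the generating function of the whole distance profile (Theorem 2). The second is that the spectral density entering this solution keeps a positive real part at complex values of the vertex weight.

The paper is organized as follows. Sect. 1.2 recalls the coding of maps by trees. In section 2 we define multicritical points (sect. 2.1) and derive the multicritical ISE (sect. 2.2). Section 3 contains the exact solution. Section 4 deals with the continuum limit of the profile: the result is stated in sect. 4.1 and proved in sects. 4.2–4.5, and its sign is examined in sect. 4.6. Section 5 lists what remains open.

### 1.2. Maps as labeled trees: main properties

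We consider rooted bipartite planar maps with a real weight $q_n$ per face of degree $2n$, $n\ge2$. The one-edge map is included, with weight 1. Each vertex at distance $\ell\ge1$ from the root vertex receives a weight $t_\ell$. By ref. [1], the generating function of these maps is $R_1$, where the formal series $R_\ell$ are determined by

$$R_\ell=t_\ell+\sum_{n\ge2}q_n\langle \ell-1|Q^{2n-1}|\ell\rangle,\qquad Q|\ell\rangle=|\ell+1\rangle+R_\ell|\ell-1\rangle,\qquad R_0=0. \tag{1.1}$$

Iterating eq. (1.1) produces labeled planted plane trees. An inner vertex with label $\ell$ and $n$ children carries a walk of $2n-1$ steps $\pm1$ from $\ell$ to $\ell-1$. Its children are labeled by the starting heights of the $n$ down steps. A leaf with label $\ell$ has weight $t_\ell$, and all labels must be positive.

If we drop positivity and take $t_\ell=t$, the generating function $R(t)$ obeys

$$R=t+f(R),\qquad f(r)=\sum_{n\ge2}\binom{2n-1}{n}q_nr^n. \tag{1.2}$$

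Forgetting the labels then gives the tree ensemble of ref. [11].

## 2. Multicritical ISE from discrete models

### 2.1. Multicritical points

Set $S(r)=r-f(r)$, so that $S(R(t))=t$. We call the weights *multicritical of order* $\alpha>1$ if, for some $t_c>0$:

1. $R(t)$ is analytic for $|t|<t_c$, continuous for $|t|\le t_c$, and $R(t_c)=1$;
2. the set $\Omega=\{vR(t):0\le v\le1,\ |t|\le t_c\}$ meets $[1,\infty)$ only at 1, and $S'(r)=(1-r)^{\alpha-1}h(r)$ with $h$ analytic near $\Omega$ and $h(1)>0$;
3. $\operatorname{Re}S'>0$ on $\Omega\setminus\{1\}$.

The value $R(t_c)=1$ is a normalization, reached by $q_n\to c^{n-1}q_n$.

The basic example is $S(r)=(1-(1-r)^\alpha)/\alpha$, which for $\alpha=k$ is the minimal model of ref. [11]. Here $1-R=(1-t/t_c)^{1/\alpha}$, so $|\arg(1-r)|\le\pi/(2\alpha)$ on $\Omega$ and condition 3 follows. The conditions persist when $h$ is analytic and uniformly close to 1 on $|r|\le3$, since $1-R$ then changes by a factor close to 1. They also hold, with $\alpha=2$, for all aperiodic non-negative weights of bounded degree.

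As $S'\neq0$ on $\Omega\setminus\{1\}$, the function $R$ continues analytically across $|t|=t_c$ except at $t_c$. Near $t_c$, $1-R$ is an analytic function of $(t_c-t)^{1/\alpha}$, with $(1-R)^\alpha\sim\alpha(t_c-t)/h(1)$. Hence, for small $\delta>0$, $R$ extends to

$$\Delta=\{|t|\le(1+\delta)t_c,\ |\arg(t_c-t)|\le\pi/2+\delta\}.$$

Throughout the paper we write

$$L=\Big(\frac{h(1)N}{\alpha t_c}\Big)^{\frac1{2\alpha}},\qquad t=t_c\Big(1-\frac zN\Big),\qquad u=z^{1/\alpha},\qquad \Lambda=1+L^2|1-R|. \tag{2.1}$$

Then $L^2(1-R)\to u$ at fixed $z$, and $\Lambda\asymp1+|u|$ on $\Delta$. The letters $c,C$ denote positive constants independent of $N$ and $t$.

Let $\mathcal C$ be the upward contour made of the arc $|z|=1$, $|\arg z|\le\pi/2+\delta$ and of the two radial half-lines leaving its ends. We extract coefficients along the corresponding $t$-contour, closed by an arc of $|t|=(1+\delta)t_c$ [14]. On it, $|t/t_c|^{-N}\le Ce^{-c|z|}$.

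Suppose that $F_N$ is analytic in $\Delta\setminus\{t_c\}$, is bounded by $Ce^{C\Lambda^{\alpha-1}}$ on this contour, and tends to $F(z)$ at fixed $z$. Dominated convergence gives, for fixed $m$,

$$Nt_c^{N-m}[t^{N-m}]F_N\to\int_{\mathcal C}\frac{dz}{2\mathrm i\pi}\,e^zF(z). \tag{2.2}$$

In particular $[t^N]R\sim-t_c^{-N}/(NL^2\Gamma(-1/\alpha))$.

A central role is played by

$$M(\theta,t)=\int_0^1S'\big(R\,(1-(1-s^2)\sin^2\theta)\big)\,ds,\qquad E=|1-R|+\sin^2\theta .$$

For $\delta$ small enough we have, uniformly on $\Delta$,

$$\operatorname{Re}M\ge cE^{\alpha-1},\qquad|\partial_\theta^jM|\le C_jE^{\alpha-1-j/2},\qquad|M(\theta,t)-M(\theta,t_c)|\le C|1-R|E^{\alpha-2}. \tag{2.3}$$

To see this, let $v=1-(1-s^2)\sin^2\theta$. If $Rv$ is near 1, then $t$ is near $t_c$. The number $1-Rv=(1-v)+v(1-R)$ then has modulus $\asymp|1-R|+1-v$ and argument at most $(\pi/2+2\delta)/\alpha$ in absolute value. Thus $|\arg S'(Rv)|\le\pi/2-c$. Away from 1 the same holds by condition 3 and compactness. This proves the first bound.

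For the second, note that $|1-Rv|\ge c(1-s^2)E$, so each $\theta$-derivative costs at most a factor $CE^{-1/2}$.

The third bound follows from the second when $E\le C|1-R|$. Otherwise, we integrate $|S''(r)|\le C|1-r|^{\alpha-2}$ along the segment from $v$ to $Rv$, on which $c(1-s^2)E\le|1-r|\le E$.

At $\theta=p/L$ we have $L^{2\alpha-2}M/h(1)\to\omega(p,u)$, where

$$\omega(p,u)=\int_0^1\big(u+(1-s^2)p^2\big)^{\alpha-1}ds,\qquad b\equiv\omega(1,0). \tag{2.4}$$

### 2.2. Continuum limit

Consider the unconstrained trees with root label 0 and $N$ leaves. Mark $m$ distinct leaves uniformly at random, and call their labels $\ell_1,\dots,\ell_m$. Their ancestral lines form a history tree, which we view as non-planar, with branches $e$ of lengths $n_e\ge1$. Let $\rho_N$ be the normalized weighted sum of $\prod_ie^{2\mathrm i\theta_i\ell_i}$ over marked trees with a given history.

Denote by $\theta_e$ the sum of the $\theta_i$ over the marked leaves descending from $e$. Then

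$$\rho_N=\frac{[t^{N-m}]\ \prod_eF_1(\theta_e)^{n_e-1}\prod_vF_{j}(\theta_{e_1},\dots,\theta_{e_j})}{N(N-1)\cdots(N-m+1)\,[t^N]R}. \tag{2.5}$$

Here $v$ runs over the branching points, with outgoing branches $e_1,\dots,e_j$. The function $F_j(\theta_1,\dots,\theta_j)$ sums $q_nR^{n-j}e^{2\mathrm i\sum\theta_a\eta_a}$ over walks from 0 to $-1$ with $j$ distinguished down steps, starting at heights $\eta_a$.

Suppose these steps occur in the order $1,\dots,j$. They cut the walk into pieces $0,\dots,j$, of total length $2n-1-j$ and total displacement $j-1$. A unit displacement in piece $a$ contributes $e^{2\mathrm i\varphi_a}$, with $\varphi_a=\theta_{a+1}+\dots+\theta_j$.

The pieces are therefore counted by the coefficient of $\zeta^{j-1}$ in the complete symmetric polynomial of degree $2n-1-j$ in the variables $X_a=\zeta e^{2\mathrm i\varphi_a}+R\zeta^{-1}e^{-2\mathrm i\varphi_a}$. This polynomial equals $\binom{2n-1}{j}\langle(\sum s_aX_a)^{2n-1-j}\rangle$, where $\langle\cdot\rangle$ is the uniform average on the simplex $s_0+\dots+s_j=1$. With $w=\sum s_ae^{2\mathrm i\varphi_a}$, we get

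$$F_j=\frac1{j!}\sum_{\rm orders}e^{-2\mathrm i\sum_a(a-1)\theta_a}\big\langle w^{j-1}f^{(j)}(R|w|^2)\big\rangle,\qquad |w|^2=1-4\sum_{a<a'}s_as_{a'}\sin^2(\varphi_a-\varphi_{a'}).$$

In particular $F_1=1-M$. For $j\ge2$ and $\theta_a=p_a/L$, the quantity $L^{2\alpha-2j}F_j/h(1)$ is bounded by $C\Lambda^C$ on the contour and tends to

$$\gamma(p_1,\dots,p_j)=\frac{(-1)^j}{\alpha}\binom\alpha j\sum_{\rm orders}\Big\langle\Big(u+4\sum_{a<a'}s_as_{a'}(p_{a+1}+\dots+p_{a'})^2\Big)^{\alpha-j}\Big\rangle. \tag{2.6}$$

Moreover $|1-M|^n\le e^{C\Lambda^{\alpha-1}}$ when $\theta=O(1/L)$ and $n=O(L^{2\alpha-2})$. Applying eq. (2.2) to eq. (2.5) gives the following result.

**Theorem 1.** *Let the weights be multicritical of order $\alpha$, and set $L'=L^{2\alpha-2}/h(1)$. If $\theta_i=p_i/L$ and $n_e/L'\to y_e>0$, then*

$$(L')^{\#\{e\}}\rho_N\to\alpha^{1-m}\,\Gamma\Big(1-\frac1\alpha\Big)\int_{\mathcal C}\frac{dz}{2\mathrm i\pi}\,e^z\prod_ee^{-y_e\omega(p_e,u)}\prod_v\gamma(p_{e_1},\dots,p_{e_j}). \tag{2.7}$$

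*The sum of $\rho_N$ over all branch lengths converges to the same expression with each $e^{-y_e\omega}$ replaced by $1/\omega$.*

The last statement follows by replacing $F_1^{n_e-1}$ with $1/M$ and using eq. (2.3). Summed over shapes, it gives all the Fourier moments of the multicritical ISE. At zero momenta, eq. (2.7) gives the history distributions of the MCRT.

Since $\omega(p,0)=b|p|^{2\alpha-2}$, the labels have the dimension $2(k-1)$ predicted in ref. [11]. However, a motion running independently along the branches would give $\omega=u^{k-1}+bp^{2k-2}$ and momentum-independent $\gamma$'s. This fails for $k\ge3$. For instance, at $k=3$,

$$\omega=u^2+\tfrac43up^2+\tfrac8{15}p^4,\qquad\gamma(p_1,p_2)=2u+\tfrac43(p_1^2+p_1p_2+p_2^2),\qquad\gamma(p_1,p_2,p_3)=-2.$$

## 3. The distance profile: exact solution

We return to maps. In this section the face weights are arbitrary and all series are formal.

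### 3.1. A sum rule

Assume that $t_\ell=t$ for all large $\ell$, and set $t_0=0$. On polynomials $F(x)$, define the linear forms

$$\mathcal A_t(F)=\int_0^\pi F(2\sqrt R\cos\theta)\frac{d\theta}\pi,\qquad\mu_t=\int_0^t\mathcal A_{t'}\,dt'.$$

Changing variables to $R(t')=R\,(1-(1-s^2)\sin^2\theta)$ at fixed $x=2\sqrt R\cos\theta$, we find

$$\mu_t(F)=R\int_0^\pi F(2\sqrt R\cos\theta)\,\hat\mu_t(\theta)\,d\theta,\qquad\hat\mu_t=\frac2\pi\sin^2\theta\;M(\theta,t). \tag{3.1}$$

This is the planar eigenvalue density of the one-matrix model. We claim that

$$\sum_{\ell\ge0}(t_{\ell+1}-t_\ell)\,\langle\ell|F(Q)|\ell\rangle=\mu_t(F). \tag{3.2}$$

The proof computes the trace of a commutator, in the spirit of ref. [15]. Split $Q-\sum q_nQ^{2n-1}=V_-+V_+$, where $V_-$ strictly lowers $\ell$ and $V_+$ strictly raises it. Eq. (1.1) reads $\langle\ell-1|V_-|\ell\rangle=t_\ell$. The operator $[V_-,Q]=-[V_+,Q]$ can neither raise nor lower $\ell$. It is thus diagonal, with entries $t_{\ell+1}-t_\ell$.

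Taking the trace of $[V_-,Q^{j+1}]$ over $\ell\le n$, with $n$ large, we obtain

$$(j+1)\sum_\ell(t_{\ell+1}-t_\ell)\langle\ell|Q^j|\ell\rangle=\sum_{\ell\le n<\ell'}\langle\ell|V_-|\ell'\rangle\langle\ell'|Q^{j+1}|\ell\rangle .$$

To any given order, the right-hand side involves only the $R_\ell$ with $\ell-n$ bounded. These agree with $R(t)$ to that order when $n$ is large. Hence the left-hand side of eq. (3.2) is a series $\tilde\mu_t(F)$ depending on $t$ alone.

Now take $t_\ell=t$ for $1\le\ell\le a$ and $t_\ell=t+\epsilon$ beyond, and let $a\to\infty$. This gives $\tilde\mu_{t+\epsilon}=\tilde\mu_t+\epsilon\mathcal A_t+O(\epsilon^2)$. As $\tilde\mu_0=0$, eq. (3.2) follows.

### 3.2. A self-consistent measure

For an even linear form $\varrho$ with invertible Hankel determinants, let $P_\ell$ be its monic orthogonal polynomials, and put

$$H_\ell=\varrho(P_\ell^2),\qquad\Pi_\ell[\varrho]=P_\ell^2/H_\ell .$$

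Take $\varrho(F)=t_1\langle0|F(Q)|0\rangle$. Then $P_\ell(Q)|0\rangle=|\ell\rangle$ and $H_\ell=t_1R_1\cdots R_\ell$, while $\langle\ell|F(Q)|\ell\rangle=\varrho(F\Pi_\ell)$. The sum rule becomes a closed equation for $\varrho$.

**Theorem 2.** *For arbitrary face weights and integers $a_i\ge1$, let $t_\ell=t-\sum_{i=1}^m\epsilon_i\mathbf 1_{\ell\le a_i}$. The solution of eq. (1.1) is $R_\ell=H_\ell/H_{\ell-1}$, where $\varrho$ is the unique power series in the $\epsilon_i$ such that*

$$\varrho\cdot\Big(1+\sum_{i=1}^m\epsilon_i\,\Pi_{a_i}[\varrho]\Big)=\mu_t. \tag{3.3}$$

Uniqueness holds because the relation $\varrho(x^n)=\mu_t(x^n)-\sum\epsilon_i\varrho(x^n\Pi_{a_i})$ determines $\varrho$ order by order. The same induction gives a *locality property*. The terms of order $j$ in $\varrho(x^n)$ are rational functions of the moments of $\mu_t$ of degree at most $n+2j\max a_i$, with products of Hankel determinants as denominators.

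For $\epsilon=0$ we recover the continued fraction solution of ref. [10]. Eq. (3.3) has the same form as the equation for Donaldson's balanced metrics [16].

Let $\mathcal P_N(a_1,\dots,a_m)$ be the normalized weight of the event that, in a map with $N$ vertices, $m$ distinct uniform vertices lie at distances at most $a_1,\dots,a_m$ from the root. Give the root vertex the weight $t_1$. By eq. (3.2) with $F=x^2$, the generating function of maps is

$$t_1R_1=G_0-\sum_i\epsilon_i(R_{a_i}+R_{a_i+1}),\qquad G_0=2\int_0^tR\,dt' .$$

Since $-\partial_{\epsilon_i}$ marks a vertex at distance at most $a_i$, we get

$$\mathcal P_N=\frac{[t^{N-m}]G_m}{N\cdots(N-m+1)\,[t^N]G_0},\qquad G_m=(-1)^{m-1}\sum_i\Big(\prod_{j\ne i}\partial_{\epsilon_j}\Big)(R_{a_i}+R_{a_i+1})\Big|_{\epsilon=0}. \tag{3.4}$$

For multicritical weights, $\operatorname{Re}M>0$ implies that no Hankel determinant of $\mu_t$ vanishes on $\Delta\setminus\{0\}$. By locality, the power series $G_m$ is then analytic in $\Delta\setminus\{t_c\}$.

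## 4. The distance profile: continuum limit

### 4.1. The universal distributions

The limit is expressed through the Gelfand–Levitan construction [17]. Set

$$\psi(x,p)=p^{-\alpha}\sqrt{xp}\,J_{\alpha-1/2}(xp).$$

Let $W$ be a complex weight on $p>0$ with $\operatorname{Re}W\ge cp^{2\alpha}$ and $|W-p^{2\alpha}|\le C(1+p)^{2\alpha-2}$. Define the kernel

$$T(x,x')=\int_0^\infty\psi(x,p)\psi(x',p)\,(W-p^{2\alpha})\,dp,$$

and let $T_x$ be the corresponding operator on $L^2(0,x)$. By unitarity of the Hankel transform, $\operatorname{Re}(1+T_x)\ge c$. We may therefore set

$$\Psi_W(x,p)=\psi(x,p)-\int_0^x\psi(x',p)\,\big[(1+T_x)^{-1}T(\cdot,x)\big](x')\,dx',\qquad\tau(x)=\det(1+T_x).$$

The usual formula for the derivative of a Fredholm determinant gives

$$\partial_x\log\tau=\int_0^\infty\psi\,\Psi_W\,(W-p^{2\alpha})\,dp .$$

Given $x_1,\dots,x_m$ and small $\sigma_1,\dots,\sigma_m$, we choose for $W$ the solution, obtained by iteration from $\sigma=0$, of

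$$W(p)\Big(1+\frac{\pi}{2\alpha b}\sum_i\sigma_i\,\Psi_W(x_i,p)^2\Big)=\frac{p^2\,\omega(p,u)}b. \tag{4.1}$$

Finally, differentiating at fixed $W$, we set

$$U(x)=u+\frac{\alpha(\alpha-1)}{x^2}-2\,\partial_x^2\log\tau(x). \tag{4.2}$$

The existence of $W$ and $U$ is part of the proof below.

**Theorem 3.** *Let the weights be multicritical of order $\alpha>1$, and let $m\ge1$. If $a_i\geq 1$ and $a_i/L\to x_i\ge0$, then $\mathcal P_N(a_1,\dots,a_m)\to\Phi_m(x_1,\dots,x_m)$. The function $\Phi_m$ is continuous, depends on the weights only through $\alpha$, and vanishes if some $x_i=0$. Otherwise*

$$\Phi_m=(-1)^{m-1}\,\Gamma\Big(-\frac1\alpha\Big)\sum_{i=1}^m\int_{\mathcal C}\frac{dz}{2\mathrm i\pi}\,e^z\Big(\prod_{j\ne i}\partial_{\sigma_j}\Big)U(x_i)\Big|_{\sigma=0}. \tag{4.3}$$

*These distribution functions are consistent and normalized: with $\Phi_0=1$, for every $j$,*

$$\Phi_m(x_1,\dots,x_m)=\Phi_{m-1}(x_1,\dots,x_{m-1})+O(x_m^{-j})\qquad(x_m\to\infty). \tag{4.4}$$

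Equivalently, all joint moments of the fractions of vertices lying in the balls of radii $x_iL$ converge. The theorem includes non-negative weights with $\alpha\le2$, so a single formula covers the Brownian, stable and multicritical cases.

### 4.2. Orthogonal polynomials for complex weights

We now use polynomials in $y=2\cos\theta$ and densities on $[0,\pi]$ invariant under $\theta\to\pi-\theta$. As in eq. (3.1), we divide all measures by $R$. The recurrence coefficients $r_n=H_n/H_{n-1}$ are then related to the previous ones by $R_n=R\,r_n$.

The reference density is $\nu=\hat\mu_{t_c}$. It equals $\sin^{2\alpha}\theta$ times a positive analytic function of $y\in[-2,2]$. Near $\theta=0$ we have $\nu\sim\nu_0\theta^{2\alpha}$, with $\nu_0=2bh(1)/\pi$.

Let $e_n$ be its orthonormal polynomials, and put $w_n=(\sin\theta+1/n)^{-\alpha}$, $w_0=w_1$. The uniform asymptotics for such modified Jacobi weights ([18], section 1) give

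$$|e_n|\le Cw_n,\qquad r_n^\nu=1-\frac{\alpha(\alpha-1)}{n^2}+O(n^{-3}),\qquad\sqrt{\nu_0}\,L^{-\alpha}e_n\big|_{\theta=p/L}\to\psi(x,p) \tag{4.5}$$

when $n/L\to x\ge0$. In particular the norms $H_n^\nu$ have a positive limit. Moreover, any polynomial $Y$ of degree at most $n$, $n\ge1$, satisfies

$$|Y|\le C\sqrt n\,w_n\|Y\|,\qquad\|Y\|^2=\int|Y|^2\nu. \tag{4.6}$$

Fix $A\ge1$. From now on, $K$ denotes a quantity of the form $C(A\Lambda)^C$, which may change from line to line. We call a density $\varrho$ *tame* if

- (a) $\operatorname{Re}\int|Y|^2\varrho\ge c\|Y\|^2$ whenever $\deg Y\le AL$;
- (b) $|\varrho-\nu|\le C\Lambda^\alpha L^{-2}(\sin\theta+1/L)^{2\alpha-2}$.

By eq. (2.3), $\hat\mu_t$ is tame. Condition (b) implies $\int w_n^2|\varrho-\nu|\le K/L$ for $n\le AL$.

Let $\varrho$ be tame and $n\le AL$. By (a), there is a unique polynomial $\Psi_n=e_n+Y$, with $\deg Y<n$, that is $\varrho$-orthogonal to all lower degrees. Testing against $\bar Y$ and using eq. (4.6), we get

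$$c\|Y\|^2\le\Big|\int\bar Ye_n(\varrho-\nu)\Big|\le\frac{K\sqrt n}{L}\|Y\|,$$

hence $|\Psi_n|\le Kw_n$. Orthogonality also gives

$$\int\Psi_n^2\varrho=\int|\Psi_n|^2\varrho=1+\int\Psi_ne_n(\varrho-\nu).$$

This number has real part at least $c$ and equals $1+O(K/L)$. For the monic polynomials we deduce

$$|P_n|\le Kw_n,\qquad c\le|H_n|\le K,\qquad|r_n-1|\le K/n. \tag{4.7}$$

Suppose in addition that $A$ and $\Lambda$ stay bounded as $N\to\infty$, and that $L^{2\alpha}\varrho(p/L)/\nu_0$ tends pointwise to a weight $W(p)$ as in sect. 4.1. Then, for $n/L\to x$,

$$\sqrt{\nu_0}\,L^{-\alpha}\Psi_n\big|_{\theta=p/L}\to\Psi_W(x,p),\qquad L\Big(\int\Psi_n^2\varrho-1\Big)\to2\,\partial_x\log\tau(x). \tag{4.8}$$

Indeed, write $Y=\frac2L\sum\kappa_je_j$, where $j<n$ has the parity of $n$. Orthogonality reads

$$\kappa_j+\frac2L\sum_{j'}T_{jj'}\kappa_{j'}=-T_{jn},\qquad T_{jj'}=\frac L2\int e_je_{j'}(\varrho-\nu).$$

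By eq. (4.5), (b) and dominated convergence, $T_{jj'}$ is bounded and tends to $T(x',x'')$ when $(j,j')/L\to(x',x'')$. Viewed as step kernels, these matrices converge in Hilbert–Schmidt norm. The inverse of the linear system has norm at most $1/c$ by (a). Hence $\kappa$ converges in $L^2$ to $-(1+T_x)^{-1}T(\cdot,x)$, and eq. (4.8) follows.

### 4.3. Solving the self-consistency equation

Let $t$ lie on the contour, $a_i+1\le AL$ and $\epsilon_i=\sigma_it_c/N$. For use in sect. 4.5, we add to eq. (3.3) a bounded symmetric perturbation $\beta(\theta)$:

$$\varrho=\frac{\hat\mu_t+L^{-2\alpha}\beta}{1+g},\qquad g=\sum_i\frac{\epsilon_i}R\,\Pi_{a_i}[\varrho]. \tag{4.9}$$

On symmetric functions $g$ we use the norm $\|g\|_*=\sup|g|(1+L\sin\theta)^{2\alpha}$. Let $\|g\|_*\le\delta_0$, a small constant, and $\sup|\beta|\le1/K$. Then the density $\varrho$ defined by the first equation satisfies

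$$|\varrho-\hat\mu_t|\le C\Lambda^\alpha L^{-2\alpha}, \tag{4.10}$$

and hence (b). It also satisfies (a). Indeed, $\hat\mu_t/(1+g)$ has real part at least $c\nu$ by eq. (2.3), and by eq. (4.6) the $\beta$ term changes $\int|Y|^2\varrho$ by at most $CA^{2\alpha}\sup|\beta|\,\|Y\|^2$.

By eq. (4.7), the second equation in (4.9) then defines a holomorphic map from the ball $\|g\|_*\le\delta_0$ into the ball of radius $K|\sigma|$. For $|\sigma|\le\delta_0/(4K)$, Cauchy's inequality shows that this map contracts the ball of radius $\delta_0/2$ by a factor $1/2$.

Eq. (4.9) therefore has a tame solution, holomorphic in $(\sigma,\beta)$ on the domain

$$|\sigma|\le1/K,\qquad\sup|\beta|\le1/K. \tag{4.11}$$

At $\beta=0$ its Taylor series is that of Theorem 2, by uniqueness.

Now fix $z$ and take $\beta=0$. We have $L^{2\alpha}\hat\mu_t(p/L)/\nu_0\to p^2\omega/b$ and $\epsilon_iL^{2\alpha}/\nu_0=\pi\sigma_i/(2\alpha b)$. By eq. (4.8), each iterate starting from $g=0$ converges pointwise to the corresponding iterate of eq. (4.1). The iteration converges geometrically, uniformly in $N$. Hence $W$ exists, and $L^{2\alpha}\varrho(p/L)/\nu_0\to W(p)$.

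### 4.4. Convergence

We need $R_n$ to order $L^{-2}$, one order beyond eq. (4.7). We show that, in the domain (4.11),

$$|R_n-r_n^\nu|\le K\,n^{2\alpha-2}L^{-2\alpha},\qquad1\le n\le AL. \tag{4.12}$$

Join $\nu$ to $\varrho$ by a path of tame densities in two stages. First move $t'$ from $t_c$ to the point $z=1$, and on along the contour to $t$. Then interpolate linearly between $\hat\mu_t$ and $\varrho$.

For any variation of a linear form we have $\delta\log H_n=\delta\varrho(\Pi_n)$. Since $\partial_t\mu_t=\mathcal A_t$, along the path

$$d\log R_n=\int_0^\pi(\Pi_n-\Pi_{n-1})\,dv\;d\theta. \tag{4.13}$$

Here $dv=dt'/(\pi R)$ in the first stage, and $dv=(\varrho-\hat\mu_t)\,ds$, $0\le s\le1$, in the second. By eqs. (2.1) and (4.10), the total variation of $v$ is at most $KL^{-2\alpha}$, uniformly in $\theta$.

Let $\xi^2=1+\sup n^2|r_n-1|$, where the supremum is over the path and over $1\le n\le AL$. It is finite by eq. (4.7). Take $\theta\le\pi/2$ and set $\lambda=\theta+\xi/n$. The three-term recurrence gives

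$$|P_{j+1}-2P_j+P_{j-1}|=|(y-2)P_j+(1-r_j)P_{j-1}|\le K\lambda^2w_n,\qquad n/2\le j<n .$$

Comparing $P_n-P_{n-1}$ with $(P_n-P_{n-d})/d$, for $d=\lceil1/(2\lambda)\rceil$, we find $|P_n-P_{n-1}|\le K\lambda w_n$. Since $\Pi_n-\Pi_{n-1}=(P_n^2-r_nP_{n-1}^2)/H_n$ is symmetric, it follows that for all $\theta$

$$|\Pi_n-\Pi_{n-1}|\le K\xi\,(\sin\theta+1/n)^{1-2\alpha}. \tag{4.14}$$

As $\alpha>1$, this has integral at most $K\xi n^{2\alpha-2}$. Multiplying eq. (4.13) by $R_n=O(K)$ and integrating, we obtain eq. (4.12) with an extra factor $\xi$, at every point of the path.

But $R_n=Rr_n$, with $|R|\ge c$ and $|1-R|\le C\Lambda/L^2$. Together with eq. (4.5), this yields $\xi^2\le K\xi$. Thus $\xi\le K$, which proves eq. (4.12).

Now fix $z$, take $\beta=0$ and let $n/L\to x>0$. At each point of the path, $L^{-\alpha}P_n$ converges at $\theta=p/L$ by eq. (4.8), and its second differences are $O(L^{-2})$. Hence $L^{1-\alpha}(P_n-P_{n-1})$ converges, and so does $L^{1-2\alpha}(\Pi_n-\Pi_{n-1})$.

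By eqs. (4.13), (4.14) and dominated convergence, $L^2(R_n-r_n^\nu)$ converges. It tends to 0 if $x=0$, by eq. (4.12). Therefore $L^2(r_n/r_n^\nu-1)$ has a limit, which is continuous in $x$ because convergence holds along every sequence. Since

$$\prod_{j=1}^n\frac{r_j}{r_j^\nu}=\frac{\int\Psi_n^2\varrho}{\int\Psi_0^2\varrho},$$

eq. (4.8) identifies this limit as $2\partial_x^2\log\tau$. We conclude that

$$L^2(r_n^\nu-R_n)\to U(x)-\frac{\alpha(\alpha-1)}{x^2}. \tag{4.15}$$

The left-hand side is bounded by $K$ in the domain (4.11). By Cauchy's formula, its $\sigma$-derivatives at 0 converge and are also bounded by $K$. The constants $r_n^\nu$ do not contribute to eq. (3.4), and $\int_{\mathcal C}e^zdz=0$. Applying eq. (2.2), with $\partial_\epsilon=(N/t_c)\partial_\sigma$ and $[t^N]G_0=\frac2N[t^{N-1}]R$, gives eq. (4.3).

If $x_i=0$, the $i$-th term of $G_m$ contributes 0 in the limit by eq. (4.12). So do the others, because $\Psi_W(0,p)=0$ and $W$ does not depend on $\sigma_i$. Finally, $\Phi_m$ is continuous since convergence holds along every sequence.

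### 4.5. Consistency relations

For a signed measure, eq. (4.4) needs a separate argument. We compare $\hat\mu_t$ with a nearby density for which the relation holds exactly.

Fix $x_1,\dots,x_{m-1}$, let $A=x_m+1$ be large, and set $a'=\max_{i<m}a_i$ ($a'=0$ if $m=1$). Define $G_m[\beta]$ by eq. (3.4), using the solution of eq. (4.9). Let $\partial_{\mathcal A}$ be the derivative under the addition of a multiple of $1/(\pi R)$ to $\hat\mu_t$, with $\partial_{\mathcal A}G_0=2R$. Put

$$\mathcal D[\beta]=G_m-\partial_{\mathcal A}G_{m-1}.$$

At $\beta=0$ we have $\partial_{\mathcal A}=\partial_t$. Replacing $G_m$ by $\mathcal D[0]$ in eq. (3.4) thus gives exactly $\mathcal P_N(a_1,\dots,a_m)-\mathcal P_N(a_1,\dots,a_{m-1})$. By eq. (4.12) and Cauchy's inequality,

$$|\mathcal D[\beta]|\le KN^{m-1}L^{-2}\qquad\text{for }\sup|\beta|\le1/K. \tag{4.16}$$

We first show that $\mathcal D[\beta]=0$ if the perturbed density is $\frac2\pi\sin^2\theta/Y$, where $Y$ is a polynomial of degree at most $a_m/2$ without zeros on $[-2,2]$.

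At $\epsilon_m=0$, the solution $\varrho$ has the same form, with $Y$ replaced by $Y(1+g)$. This polynomial has degree $d'\le a_m/2+2a'<a_m$. Factor it as a constant times $B(\zeta)B(1/\zeta)$, where $\zeta=e^{\mathrm i\theta}$, $B(0)=1$ and $B$ has no zeros in $|\zeta|\le1$.

As in the Bernstein–Szegő theory [19], a residue computation shows that for $n\ge d'$ the norm $H_n$ does not depend on $n$, and that

$$P_n=\frac{\zeta^{n+1}B(1/\zeta)-\zeta^{-n-1}B(\zeta)}{\zeta-1/\zeta},\qquad\Pi_n\varrho=\frac1\pi\Big(1-\frac{\zeta^{2n+2}B(1/\zeta)}{2B(\zeta)}-\frac{B(\zeta)}{2\zeta^{2n+2}B(1/\zeta)}\Big).$$

Hence $R_{a_m}=R_{a_m+1}=R$ for all small $\epsilon_1,\dots,\epsilon_{m-1}$. This settles the case $m=1$, and cancels the term $i=m$ of $G_m$ when $m\ge2$.

Moreover, $\Pi_{a_m}\varrho$ has the same moments as $1/\pi$ up to degree $a_m$. On those moments, the first-order effect of $\epsilon_m$ is to subtract $\epsilon_m/(\pi R)$ from the density on the right of eq. (3.3). By locality, only moments of degree at most $2m(a'+1)\le a_m$ enter the terms $i<m$. There we may replace $\partial_{\epsilon_m}$ by $-\partial_{\mathcal A}$, and so $\mathcal D[\beta]=0$.

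It remains to find a suitable $Y$. Let $\chi$ be an even Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals 1 near 0. With $d=\lfloor a_m/2\rfloor$, set

$$Y=\int_{\mathbb R}\frac{\chi(\varphi)\,d\varphi}{M(\theta-\varphi/d,t)} .$$

This is an even polynomial in $y$ of degree at most $d$. On the contour $d^2|1-R|\ge cA^2\Lambda\ge1$, so $E(\theta)\le C(1+|\varphi|)^2E(\theta-\varphi/d)$.

Eq. (2.3) gives $|\partial_\theta^j(1/M)|\le C_jE^{1-\alpha-j/2}$, and all moments of $\chi$ of positive order vanish. Taylor's formula therefore yields $|MY-1|\le C_j(d\sqrt E)^{-j}$. For $j\ge2\alpha$, the corresponding perturbation $\beta_0$ satisfies

$$\sup|\beta_0|\le C_j\,A^{-j}\Lambda^{\alpha-j/2}.$$

For $j$ and $A$ large, this is much smaller than $1/K$ on the whole contour. From $\mathcal D[\beta_0]=0$, eq. (4.16) and Schwarz's lemma, we get

$$|\mathcal D[0]|\le KN^{m-1}L^{-2}\sup|\beta_0|.$$

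As $j$ is arbitrary, integrating along the contour gives eq. (4.4). This completes the proof of Theorem 3.

### 4.6. The sign of the limit

Let $\alpha=k$ be an integer and $m=1$. Expanding eq. (2.4) in $X=1+p^2$, we find

$$\frac{\omega(p,1)}b=\sum_{i=0}^{k-1}\binom{2i}i4^{-i}X^{k-1-i}\equiv\prod_{j=1}^{k-1}(p^2+\kappa_j^2).$$

The ratios of consecutive coefficients lie in $[1/2,1)$. By the Eneström–Kakeya theorem, the roots satisfy $1/2\le|X|<1$, so we may choose $|\arg\kappa_j|<\pi/4$. The roots are simple, because the reversed polynomial $O$ obeys $2(1-s)O'(s)-O(s)=-O(1)s^{k-1}$.

For the minimal model, $M$ is a polynomial in $y$ with zeros $\pm2\cosh\vartheta_j$, where $L\vartheta_j\to\kappa_j\sqrt u$. Christoffel's formula [19] gives the solution of refs. [9,10]:

$$r_n=\frac{D_{n-1}D_{n+2}}{D_nD_{n+1}},\qquad D_n=\det\big(\sinh(n+2i-1)\vartheta_j\big)_{1\le i,j\le k-1}.$$

In the limit we recover the scaling function of ref. [9], in terms of a Wronskian:

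$$U(x)=u+u\,\mathcal V(x\sqrt u),\qquad\mathcal V(x)=-2\,\partial_x^2\log\operatorname{Wr}(\sinh\kappa_1x,\dots,\sinh\kappa_{k-1}x).$$

With $\kappa_*=\min\operatorname{Re}\kappa_j$, expanding the Wronskian at large $x$ gives

$$\mathcal V(x)=\sum_jd_j\,e^{-2\kappa_jx}+O(e^{-4\kappa_*x}),\qquad d_j\ne0. \tag{4.17}$$

A real root $X$ is negative, so a real $\kappa_j$ has $\kappa_j^2\ge3/2$. On the other hand, for $k\ge3$,

$$\prod_j\kappa_j^2=\frac1b=\prod_{i=1}^{k-1}\frac{2i+1}{2i}<\Big(\frac32\Big)^{k-1}.$$

Thus $\kappa_*$ is attained only by non-real $\kappa_j$'s. The leading part of eq. (4.17) is then $e^{-2\kappa_*x}$ times a non-zero real trigonometric sum of mean zero. Hence $\mathcal V$ takes negative values.

In the sector swept by $x\sqrt u$ for $x>0$ and $z\in\mathcal C$, the function $\mathcal V$ has no poles, since $U$ is finite, and it decays exponentially. We may therefore invert eq. (4.3) by Cauchy's formula and scaling. For real $z>1$,

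$$u\,\mathcal V(x\sqrt u)=\frac1{|\Gamma(-1/k)|}\int_0^\infty\frac{ds}{s^{1+1/k}}\,e^{-zs}\Big(1-\Phi_1\big(xs^{-1/(2k)}\big)\Big).$$

If $\Phi_1\le1$ everywhere, we would have $\mathcal V\ge0$. We have proved the following.

**Theorem 4.** *For every integer $k\ge3$, the function $\Phi_1$ takes values larger than 1. In particular, no random metric measure space has the distance distributions of the multicritical maps of order $k$.*

## 5. Conclusion

We have obtained all the correlations of the embedded MCRT on the line, and all the moments of the distance profile of multicritical maps. Both are universal and depend only on the order α. The first confirm the exponent predicted in ref. [11] and show that labels and genealogy are coupled through derivatives. The second derive from eq. (3.3), which holds for any face weights and reduces the whole profile to the eigenvalue density of the matrix model.

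Several questions are not settled here. Theorem 3 concerns distribution functions, and we have not shown that the limits have finite total variation. Nor does it control the radius of the map, which would require solving eq. (3.3) far from $\epsilon=0$. Distances between the marked vertices themselves involve crossing geodesics [13], so a full multicritical analogue of the Brownian sphere is still missing; by Theorem 4, it cannot be an ordinary random metric space. Finally, the unitary multicritical points discussed in ref. [11] call for a two-matrix version of the sum rule (3.2).
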